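\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Fix}{Fix}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Subgroups of even Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every finitely generated subgroup of an even Artin--Tits group is shown to be either virtually abelian or large, that is, to have a finite index subgroup with a non-abelian free quotient. This was known for even groups of FC type. The proof also covers Artin--Tits groups with triangle-free defining graph, and gives the same dichotomy for all subgroups of braid groups. It rests on a largeness criterion for extensions of free groups in which the conjugacy classes of a basis are permuted.
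\end{abstract}

\section{Introduction}

An \emph{Artin--Tits system} $\Gamma=((V,E),m)$ consists of a simplicial graph, which for us is always finite, and a labeling $m\colon E\to\{2,3,\dots\}$. Its \emph{Artin--Tits group} $G_\Gamma$ has generating set $V$ and, for each edge $e=\{s,t\}$, one relation
$$sts\cdots=tst\cdots$$
with $m(e)$ letters on each side. Adding the relations $s^2=1$ gives the Coxeter group $W_\Gamma$. The system is \emph{even} if all its labels are even. An even system is of \emph{FC type} if every triangle has two edges labeled $2$, and the corresponding groups are called \emph{EAFC groups}. They include the right-angled Artin groups.

We write $\F_2$ for the free group of rank two. A group is \emph{large} if one of its finite index subgroups surjects onto $\F_2$. This is much stronger than containing $\F_2$: it forces infinite virtual first Betti number, for instance. Every subgroup is large or virtually abelian in a Coxeter group, by Noskov and Vinberg \cite{NV}, in a right-angled Artin group, by Antol\'in and Minasyan \cite{AM}, and in an EAFC group, by Antol\'in and Foniqi \cite{AF}.

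The FC hypothesis in \cite{AF} provides a decomposition of $G_\Gamma$ as an iterated amalgam, ending in direct products of groups with at most two generators. No such decomposition along parabolic subgroups is available for an arbitrary even labeling of a complete graph. Our main result removes the hypothesis.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be any even Artin--Tits system and let $H\leqslant G_\Gamma$.
\begin{enumerate}
\item[(a)] If $H$ does not contain $\F_2$, then $H$ is finitely generated and virtually abelian.
\item[(b)] If $H$ is finitely generated and contains $\F_2$, then $H$ is large.
\end{enumerate}
Thus the finitely generated subgroups of $G_\Gamma$ are large or virtually abelian.
\end{theorem}

The argument tolerates some odd labels. Call an edge \emph{heavy} if its label is greater than $2$ and its ends are not conjugate in $W_\Gamma$, that is, not joined by a path of edges with odd labels. A heavy edge has an even label, at least $4$. Consider the condition
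\begin{equation}\label{star}\tag{$*$}
\text{every triangle of $\Gamma$ has two edges labeled $2$ or two heavy edges.}
\end{equation}
In an even system every edge is labeled $2$ or heavy, so \eqref{star} holds. Theorem \ref{thm:main} is therefore a special case of the following.

\begin{theorem}\label{thm:general}
Statements (a) and (b) hold whenever $\Gamma$ satisfies \eqref{star}. In particular, they hold for every triangle-free graph with any labeling.
\end{theorem}

In two respects these theorems say less than \cite{AF} does for EAFC groups. First, $H$ is assumed to be finitely generated in (b). Second, the index of the subgroup of $H$ that maps onto $\F_2$ depends on $H$, whereas in \cite{AF} one finite index subgroup of $G_\Gamma$ serves for all $H$. We do not know whether either restriction can be removed.

The alternative between containing $\F_2$ and being virtually abelian is due to Martin and Przytycki \cite{MP} for Artin--Tits groups of FC type, and to Martin \cite{Mar} for two-dimensional ones. Those results do not address largeness, and a general even group belongs to neither family. The intersection property of parabolic subgroups, which is an ingredient of \cite{AF}, has recently been announced for all Artin--Tits groups \cite{OAI}. We do not use it.

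Largeness will come from a general criterion. A \emph{marking} of a free group $N$ is the set of conjugacy classes of the elements of some basis. A \emph{marked normal subgroup} of a group $G$ is a free normal subgroup $N$, of any rank, together with a marking whose classes are permuted by conjugation by $G$.

\begin{theorem}\label{thm:criterion}
Let $N$ be a marked normal subgroup of $G$, and let $H\leqslant G$ be such that $H\cap N$ is non-abelian. Then $H$ is large in each of the following cases:
\begin{enumerate}
\item[(1)] $N$ has finite rank;
\item[(2)] $H$ is finitely generated and $H/(H\cap N)$ is virtually nilpotent.
\end{enumerate}
\end{theorem}

To apply this to $G_\Gamma$ we fill in the hyperplanes of the Coxeter arrangement, one disjoint family at a time, and prove that in a suitable order each step has a marked free kernel (Theorem \ref{thm:series}). Free kernels for EAFC groups were found by other means in \cite{BMP}.

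The triangle with labels $2,4,4$ is even and not of FC type, and its group is commensurable with the four-strand braid group modulo its center \cite{CC}. Braid groups are covered by the criterion as well, and here no finiteness assumption is needed.

\begin{cor}\label{cor:braid}
Every subgroup of a braid group is large or virtually abelian.
\end{cor}

Leininger and Margalit \cite{LM} showed that two-generator subgroups of pure braid groups are free or abelian. For \emph{finitely presented} subgroups, Corollary \ref{cor:braid} follows by combining the theorem of Wu and Ye \cite{WY}, that pure braid groups are RFR$p$ for all primes $p$, with a theorem of Koberda and Suciu \cite{KS}.

Section \ref{sec:prelim} introduces meridians and the complexes on which our groups act. Section \ref{sec:kernels} constructs the series with marked free factors. Part (a) of Theorem \ref{thm:general} is proved in Section \ref{sec:small}, and Theorem \ref{thm:criterion} and part (b) in Section \ref{sec:large}. Section \ref{sec:braid} treats braid groups.

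\section{Preliminaries and notation}\label{sec:prelim}

Put $G=G_\Gamma$ and $W=W_\Gamma$, let $\pi\colon G\to W$ be the projection, and let $P=\ker\pi$. We use the same letter for a generator of $G$ and for its image in $W$. For $T\subseteq V$, the subgroups $G_T$ and $W_T$ generated by $T$ are the Artin--Tits and Coxeter groups of the induced system \cite{vdL}, and we put $P_T=P\cap G_T$. The free group on a set $X$ is denoted by $F(X)$.

\subsection{Meridians}

Let $\cR\subseteq W$ be the set of reflections. The assignment $s\mapsto(s,s)$ defines a homomorphism $G\to\Z[\cR]\rtimes W$. Let $\nu_r(g)$ be the coefficient of $r\in\cR$ in the first coordinate of the image of $g$. Then
\begin{equation}\label{eq:cocycle}
\nu_r(gh)=\nu_r(g)+\nu_{w^{-1}rw}(h),\qquad\text{where } w=\pi(g).
\end{equation}
A \emph{meridian} is an element $\mu=gs^2g^{-1}$ with $g\in G$ and $s\in V$, and its \emph{reflection} is $\pi(gsg^{-1})$. The reflection is determined by $\mu$, since $\nu_r(\mu)=2$ if $r$ is this reflection and $\nu_r(\mu)=0$ otherwise. The meridians generate $P$.

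\begin{lemma}\label{lem:retraction}
For $T\subseteq V$ there is a retraction $\rho_T\colon P\to P_T$ which sends a meridian with reflection $r$ to a meridian of $G_T$ with reflection $r$ if $r\in W_T$, and to $1$ otherwise.
\end{lemma}

\begin{proof}
The retraction is constructed in \cite[Theorem 2.2]{GP}, and described as follows in \cite[Lemma 2.6]{CP} and \cite[Proposition 2.3]{BP}. Elements of $P$ are represented by loops in the graph with vertex set $W$ and an oriented edge $u\to us$ for all $u\in W$ and $s\in V$. Write $u=vw$ with $v\in W_T$ and $w$ of minimal length in $W_Tu$. Then $u$ is sent to $v$. The edge $u\to us$ is sent to $v\to vt$ if $wsw^{-1}=t\in T$, and is collapsed otherwise.

By minimality of $w$, the first case occurs exactly when $usu^{-1}\in W_T$, and then $usu^{-1}=vtv^{-1}$. A meridian with reflection $usu^{-1}$ is represented by a path to $u$, the two edges $u\to us\to u$, and the reverse path. The lemma follows.
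\end{proof}

For $U\subseteq\cR$, let $N^U$ be the normal subgroup of $P$ generated by the meridians whose reflection is \emph{not} in $U$, and let $P^U=P/N^U$. Thus $N^\emptyset=P$ and $N^\cR=1$. Define $N^U_T$ and $P^U_T$ in the same way inside $G_T$, using $U_T=U\cap W_T$. Lemma \ref{lem:retraction} gives $\rho_T(N^U)=N^U_T$. Hence $N^U\cap P_T=N^U_T$, the group $P_T^U$ embeds in $P^U$, and $\rho_T$ induces a retraction $P^U\to P^U_T$.

Let $e=\{s,t\}$ be an edge. The group $P_e$ is the fundamental group of the complement of $m(e)$ lines through the origin in $\mathbb{C}^2$, and we use its standard presentation. There is one generating meridian $x_r$ for each reflection $r$ of $W_e$, with $x_s=s^2$ and $x_t=t^2$. The relations say that the product $z$ of the $x_r$, in a suitable order, is central. Every meridian of $G_e$ with reflection $r$ is conjugate to $x_r$ in $P_e$. So for any $q\in U_e$, eliminating $x_q$ gives
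\begin{equation}\label{eq:pencil}
P_e^U=F(x_r : r\in U_e-\{q\})\times\langle z\rangle .
\end{equation}

\subsection{Quotients of the Deligne complex}

From here until the end of Section \ref{sec:kernels}, $\Gamma$ satisfies \eqref{star}. We put a non-standard metric on the Deligne complex of Charney and Davis \cite{CD}. Let $W^\circ$ be the Coxeter group of the graph $(V,E)$ with label $4$ on the heavy edges and $2$ on all other edges.

Call $T\subseteq V$ \emph{spherical} if it spans a complete subgraph whose edges with label greater than $2$ are pairwise disjoint. These edges, together with the remaining vertices of $T$, are the \emph{factors} of $T$. The group $G_T$ is the direct product of the groups $G_f$ over the factors $f$, and both $W_T$ and $W^\circ_T$ are finite. If $T$ is not spherical, then by \eqref{star} it contains two non-adjacent vertices or a triangle with two heavy edges, and both $W_T$ and $W_T^\circ$ are infinite.

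The Davis complex of $W^\circ$, with its piecewise Euclidean metric, is CAT(0) by Moussong's theorem \cite[Chapter 12]{Dav}. Let $C$ be its fundamental chamber. For $x\in C$, let $T=T(x)$ be the spherical set of generators fixing $x$. The link of $x$ in the Davis complex is the spherical join of the unit sphere of the reflection representation of $W^\circ_T$ with the link $\Lambda_x$ of $x$ in the fixed set of $W_T^\circ$. In particular $\Lambda_x$ is CAT(1). The link of $x$ in $C$ is the join of $\Lambda_x$ with one point for each vertex factor of $T$ and one arc for each edge factor. This arc has length $\pi/4$ if the edge is heavy, and $\pi/2$ otherwise.

The \emph{Deligne complex} is $D=(G\times C)/{\sim}$, where $(g,x)\sim(h,x)$ if $g^{-1}h\in G_{T(x)}$. It is simply connected, because $G$ is the direct limit of the groups $G_T$ with $T$ spherical \cite[Chapter II.12]{BH}. For $U\subseteq\cR$ put
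$$Y^U=N^U\backslash D .$$
With the usual triangulation of $C$, this is a piecewise Euclidean complex with finitely many shapes. The group $P^U$ acts on it, and the stabilizer of a simplex fixes it pointwise. Since $N^U$ is generated by elements with fixed points, $Y^U$ is simply connected \cite{Arm}.

For a vertex factor $f$, let $L_f$ be the discrete set $G_f$. For an edge factor $f=\{s,t\}$, let $L_f$ be the graph with vertex set $G_f/\langle s\rangle\sqcup G_f/\langle t\rangle$ in which each $g\in G_f$ is an edge from $g\langle s\rangle$ to $g\langle t\rangle$, of length $\pi/4$ or $\pi/2$ as above. Put $L_f^U=N_f^U\backslash L_f$. Let $f_1,\dots,f_n$ be the factors of $T=T(x)$. Since $N^U\cap G_T=N_T^U$ is the product of the $N^U_{f_j}$, the stabilizer in $P^U$ and the link of the image of $(1,x)$ in $Y^U$ are
\begin{equation}\label{eq:link}
P^U_{f_1}\times\dots\times P^U_{f_n}\qquad\text{and}\qquad \Lambda_x*L^U_{f_1}*\dots*L^U_{f_n}.
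\end{equation}

An element $g\in G$ with $\pi(g)=w$ induces an isometry $Y^U\to Y^{wUw^{-1}}$, and likewise for the graphs $L_e^U$ if $g\in G_e$. All our hypotheses on sets of reflections will be invariant under conjugation. We may therefore assume that a given point of $Y^U$ is the image of some $(1,x)$, or that a given edge of $L^U_e$ is the edge $1$. We call this \emph{translating}.

\subsection{Marked free groups}\label{sub:marked}

Let $N$ be a free group with marking $\cM$, so that $N^\ab=\Z[\cM]$. For $\cX\subseteq\cM$, let $N_\cX$ be the quotient of $N$ by the classes outside $\cX$. It is free, with marking $\cX$. If $N$ is a marked normal subgroup of a group which preserves $\cX$, then $N_\cX$ is a marked normal subgroup of the corresponding quotient.

By the theorems of Magnus \cite[Chapter 5]{MKS}, the lower central series $\gamma_cN$ has trivial intersection, and there are natural homomorphisms
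$$\lambda_c\colon\gamma_cN\to (N^\ab)^{\otimes c}=\Z[\cM^c]$$
with kernel $\gamma_{c+1}N$. By naturality, $\lambda_c$ is equivariant for automorphisms that permute $\cM$, and the map $N\to N_\cX$ corresponds to the projection $\Z[\cM^c]\to\Z[\cX^c]$.

\section{Meridians and free kernels}\label{sec:kernels}

The aim of this section is the following structure theorem.

\begin{theorem}\label{thm:series}
Suppose that $\Gamma$ satisfies \eqref{star}. There are a finite index subgroup $G_0\leqslant G$ and normal subgroups $P=N_0\geqslant N_1\geqslant\dots\geqslant N_k=1$ of $G_0$ such that, for $1\leq i\leq k$,
\begin{enumerate}
\item[(1)] $N_{i-1}/N_i$ is a marked normal subgroup of $G_0/N_i$;
\item[(2)] some homomorphism $G_0/N_i\to\Z$ is non-zero on every class of the marking.
\end{enumerate}
\end{theorem}

The groups $N_i$ will have the form $N^U$, for sets $U$ of the following kind.

\begin{mydef}
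A set $U\subseteq\cR$ is \emph{admissible} if $wUw^{-1}\cap W_{\{s,t\}}\neq\{s,t\}$ for every heavy edge $\{s,t\}$ and every $w\in W$.
\end{mydef}

\begin{lemma}\label{lem:order}
There are a finite index normal subgroup $W_0\leqslant W$ and an enumeration $\cO_1,\dots,\cO_k$ of its orbits on $\cR$, under conjugation, such that
\begin{enumerate}
\item[(1)] a finite subgroup of $W$ contains at most one element of each $\cO_i$;
\item[(2)] every set $U_i=\cO_1\cup\dots\cup\cO_i$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
By Selberg's lemma we can take $W_0$ torsion-free. It has finitely many orbits on $\cR$. If $r,r'$ lie in the same orbit, then $rr'\in W_0$, which gives (1).

List consecutively the orbits that lie in the same conjugacy class of $W$. Then $wU_iw^{-1}$ consists of some whole conjugacy classes and part of one more. Suppose that it contains both ends $s,t$ of a heavy edge. As they are not conjugate, it contains the whole class of one of them, say $s$. So it also contains $tst\notin\{s,t\}$.
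\end{proof}

We begin with the graphs $L_e^U$, where $e=\{s,t\}$ has label $m>2$. The \emph{reflection} and the \emph{meridian} of the vertex $g\langle s\rangle$ are $\pi(gsg^{-1})$ and the image of $gs^2g^{-1}$ in $P_e^U$, and similarly for $g\langle t\rangle$. The meridian generates the stabilizer of the vertex in $P_e^U$. It has infinite order if the reflection lies in $U$, and is trivial otherwise. Edges have trivial stabilizers. The graph $L_e^\emptyset$ is a cycle with $2m$ edges, in which any $m$ consecutive vertices have distinct reflections.

For the Deligne complex itself, with its usual metric, the next lemma corresponds to a theorem of Charney \cite{Cha}. Related quotient complexes are studied by Goldman \cite{Gol}.

\begin{lemma}\label{lem:cat0}
If $U$ is admissible, then $Y^U$ is CAT(0).
\end{lemma}

\begin{proof}
Joins of CAT(1) spaces are CAT(1). By \eqref{eq:link} and the link condition \cite[Chapter II.5]{BH}, it suffices to show that $L_e^U$ has no embedded cycle $\gamma$ of length less than $2\pi$. Since the graph is bipartite, such a cycle would have two edges if $e$ is not heavy, and at most six if $e$ is heavy.

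For $r\in U_e$, the function $\nu_r$ is well defined on the edges of $L_e^U$. By \eqref{eq:cocycle}, two distinct edges at a vertex have different values of $\nu_r$ if and only if that vertex has reflection $r$. Hence if one vertex of $\gamma$ has reflection $r\in U$, then at least two do.

The projection of $\gamma$ to $L_e^\emptyset$ is too short to go around this cycle. Its image is an arc $I$ with at most three edges, and with only one if $e$ is not heavy. The vertices of $I$ thus have distinct reflections. The map $L_e^U\to L_e^\emptyset$ is locally injective at vertices whose reflection is not in $U$, so the reflections of both ends of $I$ lie in $U$. By the previous paragraph, the projection of $\gamma$ visits each end at least twice, and so crosses each end edge of $I$ at least four times. This is only possible if $e$ is heavy and $I$ is a single edge.

After translating, $I$ is the edge $1$ and $s,t\in U$. The preimage of $I$ is the coset graph of $P_e^U$ with respect to $\langle x_s\rangle$ and $\langle x_t\rangle$. By admissibility there is $q\in U_e-\{s,t\}$, so $x_s$ and $x_t$ freely generate a free group by \eqref{eq:pencil}. The preimage of $I$ is therefore a forest, a contradiction.
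\end{proof}

Next we add a single reflection. Let $U\subseteq U'$ be admissible with $U'_e=U_e\sqcup\{r\}$. Let $K_e$ be the kernel of $P_e^{U'}\to P_e^U$, and let $p\colon L_e^{U'}\to L_e^U$ be the quotient map by $K_e$. The \emph{meridians of $K_e$} are the images of the meridians of $G_e$ with reflection $r$. Applying $\nu_r$ shows that one of them fixes a vertex if and only if it is the meridian of that vertex. A \emph{meridian basis} of $K_e$ is a free basis consisting of one element from each $K_e$-conjugacy class of meridians.

\begin{lemma}\label{lem:local}
With this notation:
\begin{enumerate}
\item[(1)] for every point $u\in L_e^{U'}$, the group $K_e$ has a meridian basis containing all the meridians that fix a point at distance less than $\pi/2$ from $u$;
\item[(2)] if a meridian of $K_e$ fixes distinct vertices $v,v'$, then $d(p(v),p(v'))\geq\pi$.
\end{enumerate}
\end{lemma}

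\begin{proof}
If $U_e=\emptyset$, then $K_e=\langle x_r\rangle\cong\Z$. Otherwise choose $q\in U_e$ and apply \eqref{eq:pencil} to $U$ and to $U'$. It shows that $K_e$ is free on the elements
\begin{equation}\label{eq:basis}
gx_rg^{-1},\qquad g\in F(x_{r'} : r'\in U_e-\{q\}),
\end{equation}
and that every conjugate of $x_r$ in $P_e^{U'}$ is conjugate in $K_e$ to one of them. So meridian bases exist and, by translating, any given meridian belongs to one.

\medskip\noindent
\textbf{Claim.} If $e$ is heavy and $v_1$ is a vertex, then the neighbors of $v_1$ with reflection $r$ have distinct meridians, which lie in a common meridian basis.

\medskip
After translating, and possibly exchanging $s$ and $t$, we may assume that $v_1=\langle t\rangle$, that one such neighbor is $\langle s\rangle$, and so that $r=s$. The neighbors in question are the vertices $x_t^j\langle s\rangle$, $j\in\Z$. If $t\notin U$ they all coincide. If $t\in U$, then admissibility of $U'$ lets us choose $q\neq t$, and the meridians $x_t^jx_sx_t^{-j}$ are distinct elements of the basis \eqref{eq:basis}. This proves the claim.

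(1) Consider the vertices with reflection $r$ at distance less than $\pi/2$ from $u$. If $e$ is not heavy, edges have length $\pi/2$ and adjacent vertices have distinct reflections, so there is at most one. If $e$ is heavy, these vertices lie on the same side of the bipartition, because $s$ and $t$ are not conjugate, and they are less than two edges away from $u$. Hence they have a common neighbor, and the claim applies.

(2) Let $\mu$ be the meridian. If $v'=kv$ with $k\in K_e$, then $k$ commutes with $\mu$, which belongs to a basis of $K_e$. Then $k\in\langle\mu\rangle$ and $v'=v$. So $p(v)\neq p(v')$. These two vertices have the same reflection and are not adjacent, which proves (2) if $e$ is not heavy.

If $e$ is heavy, they are an even number of edges apart, and we must exclude two. A path with two edges from $p(v)$ to $p(v')$ lifts to a path from $v$ to some $v''\neq v$ in the orbit $K_ev'$. The meridians of $v$ and $v''$ are then conjugate in $K_e$. By the claim they are distinct elements of a basis, a contradiction.
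\end{proof}

We now pass to the whole complex. With the notation of Lemma \ref{lem:order}, put $G_0=\pi^{-1}(W_0)$ and $N_i=N^{U_i}$, where $U_0=\emptyset$. Each $N_i$ is normal in $G_0$, since $U_i$ is $W_0$-invariant. Fix $i\geq1$ and write
$$U=U_{i-1},\quad U'=U_i,\quad K=N_{i-1}/N_i,\quad Y=Y^U,\quad Y'=Y^{U'}.$$
Both complexes are CAT(0), and we denote by $p\colon Y'\to Y=K\backslash Y'$ the quotient map. The \emph{meridians of $K$} are the images of the meridians with reflection in $\cO_i$. Let $\cM$ be the set of their $K$-conjugacy classes, which is permuted by $G_0$.

By \eqref{eq:cocycle}, $\sum_{r\in\cO_i}\nu_r$ is a homomorphism $G_0\to\Z$. It vanishes on $N_i$ and takes the value $2$ on each meridian of $K$. To prove Theorem \ref{thm:series}, it remains to show that $K$ is free with marking $\cM$.

Let $y\in Y'$, with stabilizer $K_y$ in $K$, and let $u$ be a point of the link of $y$. A meridian in $K_y$ is \emph{visible from $u$} if it fixes a point of the link at distance less than $\pi/2$ from $u$.

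\begin{lemma}\label{lem:mirror}
\begin{enumerate}
\item[(1)] Given $y$ and $u$, the group $K_y$ has a free basis consisting of one element from each $K_y$-conjugacy class of meridians in $K_y$, such that whenever a meridian is visible from $u$, so is the basis element conjugate to it.
\item[(2)] For each meridian $\mu$ of $K$, the restriction of $p$ to $\Fix(\mu)$ is an isometric embedding.
\end{enumerate}
\end{lemma}

\begin{proof}
After translating, $y$ is the image of $(1,x)$. Let $T=T(x)$. The finite group $W_T$ contains at most one reflection from $U'-U$, and if there is none then $K_y=1$. Otherwise this reflection belongs to $W_f$ for some factor $f$ of $T$. By \eqref{eq:link}, $K_y$ is the kernel $K_f$ of $P_f^{U'}\to P_f^U$. A meridian of $K$ that lies in $K_y$ is non-trivial and equals its image under $\rho_T$, so by Lemma \ref{lem:retraction} it comes from a meridian of $G_f$.

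The links of $y$ and $p(y)$ are $L_f^{U'}*\Lambda$ and $L_f^U*\Lambda$, for a space $\Lambda$ on which $K_y$ acts trivially. The fixed set of a meridian $\mu\in K_y$ in the first link is $\Phi*\Lambda$, where $\Phi$ is its fixed set in $L_f^{U'}$.

(1) If $f$ is a vertex, then $K_y$ is infinite cyclic and generated by its only meridian. Let $f$ be an edge. If $u\notin L_f^{U'}$, then $u$ is at distance less than $\pi/2$ from $\Lambda$, so every meridian is visible and any meridian basis will do. If $u\in L_f^{U'}$, then $\mu$ is visible exactly when $d(u,\Phi)<\pi/2$, and we use Lemma \ref{lem:local}(1).

(2) If $f$ is a vertex, $\Phi$ is empty. If $f$ is an edge, distinct points of $\Phi$, and also their images, are at least $\pi$ apart by Lemma \ref{lem:local}(2). In both cases $p$ preserves distances, truncated at $\pi$, on $\Phi*\Lambda$. This holds at every point of the convex set $\Fix(\mu)$. So $p$ takes geodesics of $\Fix(\mu)$ to local geodesics, and these are geodesics because $Y$ is CAT(0).
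\end{proof}

The \emph{mirror} $M_\mu=p(\Fix(\mu))$ is thus a non-empty convex subcomplex of $Y$, which depends only on the class of $\mu$ in $\cM$. If $\mu$ and $k\mu k^{-1}$ both fix $y$, with $k\in K$, then $y$ and $k^{-1}y$ are points of $\Fix(\mu)$ with the same image, so $k\in K_y$. Therefore:
\begin{equation}\label{eq:classes}
\begin{gathered}
\text{a basis of $K_y$ as in Lemma \ref{lem:mirror}(1) has exactly one element}\\
\text{in each class of $\cM$ whose mirror contains $p(y)$, and no others.}
\end{gathered}
\end{equation}

The freeness of $K$ is in the spirit of Gromov's theorem on rotating families \cite{Gro}, although our mirrors are not disjoint.

\begin{proof}[Proof of Theorem \ref{thm:series}]
\textbf{Step 1: $H_1(K)=\Z[\cM]$ and $H_2(K)=0$.}
The action on the contractible complex $Y'$ gives a spectral sequence converging to $H_*(K)$, whose term $E^1_{ab}$ is the direct sum of the groups $H_b(K_\sigma)$ over representatives $\sigma$ of the $a$-simplices of $Y$ \cite[Chapter VII.7]{Bro}. The row $b=0$ is the chain complex of $Y$. By \eqref{eq:classes}, the row $b=1$ is the direct sum, over $\cM$, of the chain complexes of the mirrors. The other rows vanish because the stabilizers are free. As $Y$ and the mirrors are contractible, the only non-zero terms on the second page are $E^2_{00}=\Z$ and $E^2_{01}=\Z[\cM]$.

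\medskip\noindent
\textbf{Step 2: $K$ is generated by a set $B$ of representatives of $\cM$.}
Let $o\in Y'$ be a vertex with trivial stabilizer, such as the image of the cone point of $C$, and let $\bar o=p(o)$. For each point $\bar y\neq\bar o$ of $Y$, choose a lift of the geodesic $[\bar o,\bar y]$ starting at $o$. Its endpoint $y$ satisfies $d(o,y)=d(\bar o,\bar y)$. Let $u_y$ be the direction of $[y,o]$ at $y$, and let $B_y$ be a basis of $K_y$ given by Lemma \ref{lem:mirror}(1) for $u_y$.

Let $B$ consist of those $\mu\in B_y$, as $\bar y$ varies, for which $\bar y$ is the point of $M_\mu$ nearest to $\bar o$. No mirror contains $\bar o$, so by \eqref{eq:classes} the set $B$ has exactly one element in each class of $\cM$. Put $K_0=\langle B\rangle$, and suppose that $K_0\neq K$.

Since $Y'$ has finitely many shapes, the distances between its vertices take only finitely many values below any given bound \cite[Chapter I.7]{BH}. So we can choose $g\in K-K_0$ with $\delta=d(o,go)$ minimal. For $k,k'\in K$ we then have
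\begin{equation}\label{eq:short}
d(ko,k'o)<\delta\quad\Longrightarrow\quad k^{-1}k'\in K_0 .
\end{equation}
Let $y_0$ be the midpoint of $[o,go]$. If a point of the orbit $Ko$ were at distance less than $\delta/2$ from $y_0$, then \eqref{eq:short} would give $g\in K_0$. Hence $\bar y=p(y_0)$ is at distance $\delta/2$ from $\bar o$. Let $y=k_0y_0$ be its chosen lift. Both $k_0o$ and $k_0go$ are at distance $\delta/2$ from $y$. We reach a contradiction by showing that
\begin{equation}\label{eq:goal}
\text{every $k\in K$ with $d(y,ko)=\delta/2$ lies in $K_0$.}
\end{equation}

We first show that $K_y\leqslant K_0$. Let $\mu\in B_y-B$. The point $c$ of $M_\mu$ nearest to $\bar o$ is not $\bar y$, so the segment $[\bar y,c]\subseteq M_\mu$ makes an angle less than $\pi/2$ with $[\bar y,\bar o]$. Its direction at $\bar y$ is the image of a direction at $y$ fixed by $\mu$. The link of $\bar y$ is the quotient of the link of $y$ by $K_y$, so some $K_y$-conjugate of $\mu$ is visible from $u_y$. By the choice of $B_y$, so is $\mu$. By the first variation formula, $\mu$ fixes a point at distance less than $\delta/2$ from $o$. Thus $d(o,\mu o)<\delta$ and $\mu\in K_0$. It follows that $B_y\subseteq K_0$, as required.

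Now let $d(y,ko)=\delta/2$. The geodesics $[y,o]$ and $[y,ko]$ both project to $[\bar y,\bar o]$. So there is $k'\in K_y$ such that $[y,k'o]$ and $[y,ko]$ have the same direction at $y$. Then $d(k'o,ko)<\delta$, and $k\in k'K_0=K_0$ by \eqref{eq:short}. This proves \eqref{eq:goal}, and so $K=\langle B\rangle$.

\medskip\noindent
\textbf{Step 3: $B$ is a basis.}
By Step 1, the surjection $F(B)\to K$ induces an isomorphism on $H_1$ and a surjection on $H_2$. By Stallings' theorem \cite{Sta}, it induces isomorphisms on all lower central quotients. Since $F(B)$ is residually nilpotent, it is injective.
\end{proof}

\section{Subgroups not containing non-abelian free groups}\label{sec:small}

In the next three statements, $G$ is an arbitrary group. The first is an algebraic form of the towers of planar covers used by Wu and Ye \cite{WY}. Such towers appear already in the work of Anderson and Ihara \cite{AI}.

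\begin{lemma}\label{lem:tower}
Let $N$ be a marked normal subgroup of $G$ of finite rank, and let $1\neq h\in N$. There are finite index subgroups $N'\leqslant N$ and $G'\leqslant G$ such that $N'$ is a marked normal subgroup of $G'$ and $h\in N'-[N',N']$.
\end{lemma}

\begin{proof}
We use induction on the length $l$ of $h$ in a basis representing the marking. We may assume that $h\in[N,N]$, since otherwise there is nothing to prove. Passing to a finite index subgroup containing $N$, we may also assume that $G$ fixes each class of the marking.

Choose a basis element $x$ that occurs in $h$, and let $n=2l+1$. Let $N'$ be the kernel of the exponent sum of $x$ modulo $n$. It is normal in $G$, and has the basis formed by $x^n$ and the elements $x^jyx^{-j}$, where $|j|\leq l$ and $y$ is a basis element other than $x$. Every $N$-conjugate of $x^n$ or of $y$ is $N'$-conjugate to an element of this basis. So $G$ permutes the classes of the new basis, and $N'$ is a marked normal subgroup of $G$.

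The exponent sum of $x$ in $h$ is zero, so $h$ is a product of elements $x^jy^{\pm1}x^{-j}$ with $|j|\leq l$, one for each letter of $h$ other than $x^{\pm1}$. Its length in the new basis is less than $l$, and the induction hypothesis applies.
\end{proof}

\begin{lemma}\label{lem:two}
Let $N$ be a marked normal subgroup of $G$ of finite rank, and let $\cX$ consist of two classes of the marking. Then $N\to N_\cX\cong\F_2$ extends to a homomorphism from a finite index subgroup of $G$ to $N_\cX$.
\end{lemma}

\begin{proof}
The finite index subgroup fixing every class contains $N$. It acts on $N_\cX$ by automorphisms that are trivial on $N_\cX^\ab$. By Nielsen's theorem \cite[Section 3.5]{MKS}, such automorphisms of $\F_2$ are inner. The resulting homomorphism to $\mathrm{Inn}(N_\cX)\cong N_\cX$ is the required extension.
\end{proof}

\begin{prop}\label{prop:abelian}
Let $N$ be a marked normal subgroup of $G$, and suppose that some homomorphism $\nu\colon G\to\Z$ is non-zero on every class of the marking. Let $H\leqslant G$ be such that $H\cap N$ is cyclic and $H/(H\cap N)$ is finitely generated and virtually abelian. Then $H$ is finitely generated and virtually abelian.
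\end{prop}

\begin{proof}
Finite generation is clear, and we may assume that $H\cap N=\langle h\rangle\neq1$. Passing to a finite index subgroup, we may assume that $h$ is central in $H$ and that $H/\langle h\rangle$ is abelian. It is enough to find a finite index subgroup $H'\leqslant H$ containing $h$ and a homomorphism $H'\to\Z$ that is non-zero on $h$, for then $H'$ embeds in $\Z\times H/\langle h\rangle$.

Let $h\in\gamma_cN-\gamma_{c+1}N$, and let $\cX$ be the finite set of classes that occur in $\lambda_c(h)$. Since $h$ is central in $H$, the set $\cX$ is $H$-invariant. The image of $h$ in $N_\cX$ has non-zero image under $\lambda_c$, and so is non-trivial.

If $|\cX|=1$, then $N_\cX$ is abelian and hence $c=1$. The image of $h$ in $N^\ab$ is a non-zero multiple of a single class, so $\nu(h)\neq0$.

If $|\cX|\geq2$, we work in the quotient of $HN$ in which $N$ becomes $N_\cX$. By Lemma \ref{lem:tower}, the image of $h$ has non-zero exponent sum on some class of a marked finite index subgroup, whose rank is at least two. Apply Lemma \ref{lem:two} to this class and any other. We obtain a finite index subgroup $H'\ni h$ of $H$ and a homomorphism $\phi\colon H'\to\F_2$ with $\phi(h)\neq1$. The free group $\phi(H')$ has non-trivial center, so it is infinite cyclic.
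\end{proof}

Now let $\Gamma$ satisfy \eqref{star}. With the notation of Theorem \ref{thm:series}, put $Q_i=G_0/N_i$. Then $Q_0$ is a subgroup of $W$ and $Q_k=G_0$. We use the theorem of Noskov and Vinberg \cite{NV}: \emph{every subgroup of a finitely generated Coxeter group is large or virtually abelian.}

\begin{theorem}\label{thm:small}
For $0\leq i\leq k$, a subgroup of $Q_i$ that does not contain $\F_2$ is finitely generated and virtually abelian.
\end{theorem}

\begin{proof}
For $i=0$, such a subgroup is not large, so it is virtually abelian. It is finitely generated because $W$ is a CAT(0) group \cite[Chapter II.7]{BH}.

Let $i\geq1$ and let $H\leqslant Q_i$ not contain $\F_2$. Its image in $Q_{i-1}$ does not contain $\F_2$ either, so by induction that image is finitely generated and virtually abelian. The intersection of $H$ with the free group $N_{i-1}/N_i$ is cyclic. Now apply Theorem \ref{thm:series} and Proposition \ref{prop:abelian}.
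\end{proof}

\section{Subgroups containing non-abelian free groups}\label{sec:large}

We prove the two cases of Theorem \ref{thm:criterion} in turn. Note that a group is large if it has a large quotient or a large finite index subgroup.

\begin{proof}[Proof of Theorem \ref{thm:criterion}(1)]
Choose $1\neq g\in H\cap N$. By Lemma \ref{lem:tower}, there is a finite index subgroup $N'\leqslant N$, marked and normal in a finite index subgroup of $G$, with $g\in N'-[N',N']$. The free group $H\cap N'$ is still non-abelian, so we can choose $h\neq1$ in its commutator subgroup. A second application of Lemma \ref{lem:tower} gives $N''\leqslant N'$, of the same kind, with $h\in N''-[N'',N'']$.

Let $j\geq1$ be such that $g^j\in N''$. The map $(N'')^\ab\to(N')^\ab$ kills $h$ and does not kill $g^j$. Both groups are free abelian, so $g^j$ and $h$ are linearly independent in $(N'')^\ab$. Choose a set $\cX$ of two classes of the marking of $N''$ such that they remain independent in $\Z[\cX]$. Lemma \ref{lem:two} gives a homomorphism from a finite index subgroup of $H$ to $\F_2$, whose image maps onto a subgroup of rank two of $\F_2^\ab$. This image is a non-abelian free group.
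\end{proof}

For the second case we adapt Howie's criterion \cite{How}, by which a finitely presented group with vanishing Alexander polynomial is large. As Button points out \cite{But}, the criterion fails for the finitely generated group $\Z\wr\Z$. In the next proposition, the freeness of a normal subgroup takes the place of a finite presentation.

We need some standard facts about a finitely generated virtually nilpotent group $A$; see \cite{LR}. It is finitely presented, its subgroups are finitely generated and separable, its homology groups are finitely generated, and $\Z A$ is Noetherian. If $A$ is nilpotent, every subgroup of infinite index lies in the kernel of a surjection $A\to\Z$.

\begin{prop}\label{prop:howie}
Let $H$ be a finitely generated group, and let $K$ be a free normal subgroup with $A=H/K$ virtually nilpotent. Let $\Omega$ be an $A$-set with no finite orbit. If there is a non-zero $H$-equivariant homomorphism $\lambda\colon K\to\Z[\Omega]$, then $H$ is large.
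\end{prop}

\begin{proof}
\textbf{Step 1: a module of positive rank.}
Choose $h\in K$ with $\lambda(h)\neq0$, and a point $\omega$ in the support of $\lambda(h)$. The stabilizer of $\omega$ is separable, so $A$ has a nilpotent finite index subgroup whose orbit of $\omega$ meets this support only in $\omega$. Replace $A$ by this subgroup, and $H$ by its preimage. The orbit of $\omega$ is still infinite, so there is a surjection $\chi\colon A\to\Z$ that vanishes on the stabilizer of $\omega$.

Regard $\chi$ as defined on $H$, and let $H'$ be its kernel. Map $\Z[\Omega]$ to $\Z[t^{\pm1}]$ by sending $a\omega$ to $t^{\chi(a)}$ and all other orbits to $0$. Composing with $\lambda$ gives a homomorphism from $K/[K,H']$ onto a non-zero ideal of $\Z[t^{\pm1}]$. So $K/[K,H']$ has infinite rank as an abelian group. In the exact sequence
$$H_2(H'/K)\longrightarrow K/[K,H']\longrightarrow H_1(H')$$
the first group is finitely generated, so $H_1(H')\otimes\Q$ has infinite dimension. It is a finitely generated module over the principal ideal domain $\Q[t^{\pm1}]$, and therefore has a non-zero free summand. Clearing denominators, we obtain a non-zero homomorphism of $\Z[t^{\pm1}]$-modules $H_1(H')\to\Z[t^{\pm1}]$. Let $\theta\colon H'\to\Z$ be its constant coefficient. Then $\theta\neq0$.

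\medskip\noindent
\textbf{Step 2: finitely many relations.}
Choose generators $\tau,y_1,\dots,y_d$ of $H$ with $\chi(\tau)=1$ and $\chi(y_i)=0$. Let $F$ be the free group on them and $R$ the kernel of $F\to H$. Let $\hat K\leqslant F'$ be the preimages of $K\leqslant H'$ in $F$.

Since $A$ is finitely presented, $\hat K^\ab$ is a finitely generated $\Z A$-module. As $H_2(K)=0$, the exact sequence
$$H_2(K)\longrightarrow R/[R,\hat K]\longrightarrow\hat K^\ab$$
shows that $R/[R,\hat K]$ is a submodule of it, and hence is finitely generated. So there is a finite set $S\subseteq R$ whose normal closure $R_0$ in $F$ satisfies
\begin{equation}\label{eq:relations}
R=R_0\,[R,\hat K].
\end{equation}

\medskip\noindent
\textbf{Step 3: a map to a free group.}
The group $F'$ is free on the elements $y_{i,j}=\tau^jy_i\tau^{-j}$. We regard $\theta$ as defined on $F'$, where it vanishes on $R$. Now $\theta(y_{i,j})$ is the coefficient of $t^{-j}$ in a Laurent polynomial that depends only on $i$. Choose $l$ such that $\theta(y_{i,j})=0$ for $|j|>l$, and such that the elements of $S$ are words in the $y_{i,j}$ with $|j|\leq l$.

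Let $n>4l$. Define $\psi\colon F'\rtimes\langle\tau^n\rangle\to F(a,b)$ by
$$\psi(\tau^n)=b,\qquad \psi(y_{i,j+kn})=b^ka^{\theta(y_{i,j})}b^{-k}\quad(|j|\leq l,\ k\in\Z),$$
and by $\psi(y_{i,j})=1$ for the remaining $j$.

Let $r$ be a conjugate of an element of $S$ by a power of $\tau$. The second indices of its letters lie in an interval of length $2l$, which meets at most one of the intervals $[kn-l,kn+l]$. After conjugating by a power of $\tau^n$, we may assume that it meets none with $k\neq0$. Then $\psi(r)=a^{\theta(r)}=1$. Hence $\psi(R_0)=1$.

By \eqref{eq:relations}, $\psi(R)=[\psi(R),\psi(\hat K)]$. So $\psi(R)$ lies in every term of the lower central series of $F(a,b)$, and is trivial. Therefore $\psi$ descends to the subgroup $\chi^{-1}(n\Z)$ of $H$. Its image contains $b$ and, since $\theta\neq0$, a non-trivial power of $a$. It is thus a non-abelian free group.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}(2)]
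We may assume that $G=HN$. Let $\cM$ be the marking, and let $\cM_0$ be the union of its finite $H$-orbits. Consider the image of $H\cap N$ in $N_{\cM_0}$.

Suppose that this image is non-abelian. A non-trivial commutator involves only finitely many basis elements, so $H\cap N$ has non-abelian image in $N_\cX$ for some finite $H$-invariant set $\cX\subseteq\cM_0$. By case (1), the image of $H$ in the corresponding quotient of $G$ is large. Hence so is $H$.

Suppose instead that the image is cyclic, and let $K$ be the kernel of $H\cap N\to N_{\cM_0}$. It is a non-trivial free normal subgroup of $H$. The quotient $H/K$ has a cyclic normal subgroup with virtually nilpotent quotient. A subgroup of index at most two centralizes this cyclic subgroup, so $H/K$ is virtually nilpotent.

Let $c$ be the largest integer with $K\leqslant\gamma_cN$. Then $\lambda_c$ restricts to a non-zero $H$-equivariant homomorphism $K\to\Z[\cM^c]$. Since $K$ has trivial image in $N_{\cM_0}$, this homomorphism takes values in $\Z[\Omega]$, where $\Omega=\cM^c-\cM_0^c$. The group $K$ acts trivially on $\Omega$. Every element of $\Omega$ has a coordinate outside $\cM_0$, so its $H$-orbit is infinite. By Proposition \ref{prop:howie}, $H$ is large.
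\end{proof}

We return to the groups $Q_i=G_0/N_i$.

\begin{theorem}\label{thm:large}
For $0\leq i\leq k$, a finitely generated subgroup of $Q_i$ that contains $\F_2$ is large.
\end{theorem}

\begin{proof}
For $i=0$ this follows from \cite{NV}. Let $i\geq1$, and let $H\leqslant Q_i$ be finitely generated and contain $\F_2$. If its image in $Q_{i-1}$ contains $\F_2$, then this image is large by induction, and so is $H$. Otherwise the image is virtually abelian, by Theorem \ref{thm:small}. As $H$ is not virtually solvable, its intersection with $N_{i-1}/N_i$ is non-abelian. Theorems \ref{thm:series} and \ref{thm:criterion}(2) show that $H$ is large.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:general}]
Let $\Gamma$ satisfy \eqref{star} and let $H\leqslant G_\Gamma$. The group $H\cap G_0$ has finite index in $H$ and is a subgroup of $Q_k$. Part (a) follows from Theorem \ref{thm:small}, and part (b) from Theorem \ref{thm:large}.
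\end{proof}

\begin{remark}
In \cite{AF}, the maps onto $\F_2$ are read off from an action of $H$ on a Bass--Serre tree with abelian stabilizers, whose quotient graph may be infinite. Here no splitting is given in advance, and the maps come from homology classes of covers. This is why the index is not controlled. Finite generation is needed only in Proposition \ref{prop:howie}, which deals with the infinite orbits of mirrors.
\end{remark}

\section{Braid groups}\label{sec:braid}

When all the free kernels have finite rank, only the first case of Theorem \ref{thm:criterion} is needed, and the conclusion holds for every subgroup.

\begin{theorem}\label{thm:iterated}
Let $Q_0=1$ and $Q_i=F_i\rtimes Q_{i-1}$ for $1\leq i\leq k$. Suppose that each $F_i$ is free of finite rank, and that $Q_{i-1}$ sends every element of some basis of $F_i$ to a conjugate of itself. Then every subgroup of $Q_k$ is either large or finitely generated and virtually abelian.
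\end{theorem}

\begin{proof}
The group $F_i$ is a marked normal subgroup of $Q_i$. Its total exponent sum extends to a homomorphism $Q_i\to\Z$ that vanishes on $Q_{i-1}$. Let $H\leqslant Q_i$ be a subgroup that is not large. Its image in $Q_{i-1}$ is not large, so by induction it is finitely generated and virtually abelian. By Theorem \ref{thm:criterion}(1), $H\cap F_i$ is cyclic. Proposition \ref{prop:abelian} completes the induction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:braid}]
The pure braid group $PB_n$ has finite index in the braid group on $n$ strands. Artin's combing gives $PB_n=F(A_{1n},\dots,A_{n-1,n})\rtimes PB_{n-1}$, where $PB_{n-1}$ sends each $A_{jn}$ to a conjugate of itself in the free group. So Theorem \ref{thm:iterated} applies to $PB_n$.
\end{proof}

The same dichotomy follows for all subgroups of the Artin--Tits groups of types $B_n$, $\widetilde A_n$ and $\widetilde C_n$, since these groups embed in braid groups (see \cite{CC}). It also holds in the fundamental groups of fiber-type hyperplane arrangements, whose iterated fibrations have pure braid monodromy \cite{Coh}.

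\end{document}
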